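\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\HH{{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Surfaces with tangent planes and a problem of Ward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a surface with a tangent plane at every point need not have a parametrization whose partial derivatives exist at the preimage of almost every point; this answers Problem 156 of the Scottish Book. We also characterize the surfaces in $\R^n$ that have such a parametrization, both for partial and for total derivatives.
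\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc. By a \emph{surface} we mean a set $S\subset\R^n$ homeomorphic to $\D$, and by a \emph{parametrization} a homeomorphism $\varphi:\D\to S$. If $\varphi$ has a derivative of rank two at $x$, then $S$ has a \emph{tangent plane} at $p=\varphi(x)$, that is, a two-dimensional subspace $T$ with
$$\dist(q-p,T)=o(|q-p|)\qquad\text{as } q\to p,\ q\in S.$$

The converse question, whether geometric tangents always come from derivatives of a suitable parametrization, goes back to Fr\'echet. For curves it was studied by Ward \cite{Wa}, Choquet \cite{Ch} and Zahorski \cite{Za}. The last two showed that a curve has a differentiable parametrization exactly when it has generalized bounded variation in the restricted sense. Surfaces with a tangent plane at each point were considered already by Valiron \cite{Va}.

In 1937 Ward entered the question for surfaces in the Scottish Book \cite[Problem 156]{Ma}. Call a point \emph{regular} for $\varphi$ if both partial derivatives exist there and are linearly independent. Call $\varphi$ a \emph{Ward parametrization} if $\HH^2$-almost every point of $S$ is the image of a regular point. Ward asked whether a surface in $\R^3$ with a tangent plane at every point has such a parametrization. (He used Carath\'eodory's surface measure. These surfaces are countably rectifiable, so it has the same null sets on them as $\HH^2$; see \cite[3.2.26]{Fe}.)

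We know of no earlier solution. The closest results are the representation theorem of Cesari \cite{Ce} and the uniformization theorems of Meier and Wenger \cite{MW} and of Ntalampekos and Romney \cite{NR}. These assume locally finite area and give maps that need not be injective, and they do not assert that the regular points cover almost all of the surface. We show that the answer to Ward's question is negative, even if injectivity and linear independence are dropped:

\begin{theorem}\label{no}
There are a surface $S\subset\R^3$ with a tangent plane at every point and a compact set $F\subset S$ with $\HH^2(F)>0$ such that the following holds. If $\varphi$ is a continuous map from an open planar set into $S$, and $R$ is the set where both partial derivatives of $\varphi$ exist, then $\HH^2(F\cap\varphi(R))=0$. One can arrange either of the following:
\begin{enumerate}
\item $S$ has finite area, and its tangent planes vary continuously;
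\item $F$ is a Cantor set, $S\setminus F$ is smooth, and for each $p\in S$ the orthogonal projection onto the tangent plane at $p$ maps every neighborhood of $p$ in $S$ onto a neighborhood of the image of $p$.
\end{enumerate}
\end{theorem}

The covering property in (2) is sometimes made part of the definition of a tangent plane, so the answer is negative with that definition too.

Our main result identifies the obstruction, for arbitrary surfaces. The \emph{inner diameter metric} of $S$, also called the Mazurkiewicz metric, is
$$d(p,q)=\inf\{\diam\alpha:\ \alpha\subset S\text{ is a path from $p$ to $q$}\}.$$
We call $X\subset S$ \emph{inner rectifiable} if $\HH^2$-almost all of $X$ is covered by the images of countably many Lipschitz maps from subsets of $\R^2$ into $(S,d)$.

\begin{theorem}\label{main}
For a surface $S\subset\R^n$ the following are equivalent:
\begin{enumerate}
\item $S$ has a Ward parametrization;
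\item for some continuous $\varphi:\D\to S$, almost every point of $S$ is the image of a point where both partial derivatives of $\varphi$ exist;
\item $S$ is inner rectifiable.
\end{enumerate}
\end{theorem}

For the surfaces in Ward's problem this becomes a topological condition, expressed by the local degree of a projection (Definition \ref{degree}). The same happens for rectifiable surfaces of finite area.

\begin{theorem}\label{deg}
Let $S\subset\R^n$ be a surface.
\begin{enumerate}
\item Suppose that $S$ has a tangent plane at almost every point. Then $S$ has a Ward parametrization if and only if at almost every point it has a tangent plane of non-zero degree.
\item Suppose that $S$ is countably rectifiable and $\HH^2(S)<\infty$. Let $\pi$ be an orthogonal projection onto a plane that is injective on the approximate tangent plane at almost every point of $S$. Then $\deg(\pi,p)$ is defined for almost every $p\in S$, and $S$ has a Ward parametrization if and only if it is almost everywhere non-zero.
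\end{enumerate}
\end{theorem}

Almost every projection is admissible in (2). There we pass from small fibers to isolated points, and from isolated points to regularity, as Cs\"ornyei and Wilson \cite{CW} do for curves.

Total derivatives require more. We call $S$ \emph{linearly contractible at $p$} if there is an $m$ such that $S\cap B(p,r)$ is contractible within $S\cap B(p,mr)$ for all $r<1/m$.

\begin{theorem}\label{total}
A surface $S\subset\R^n$ has a parametrization that is differentiable at the preimage of almost every point of $S$ if and only if $S$ is countably rectifiable and linearly contractible at almost every point.
\end{theorem}

\begin{theorem}\label{gap}
There is a surface in $\R^3$ that has a tangent plane of degree one at every point, and hence a Ward parametrization, but no parametrization that is differentiable at the preimage of almost every point.
\end{theorem}

Choquet's memoir also treats varieties of higher dimension; we have not been able to compare it with Theorem \ref{gap}.

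Ward's question can also be read as asking for partial derivatives at every point, with exceptions allowed only for their independence. Theorem \ref{no} answers that version as well. We do not characterize the surfaces that have parametrizations of this stronger kind.

\section{Preliminaries}

Balls, diameters and Hausdorff measures are Euclidean, and ``almost every'' refers to $\HH^2$ unless it concerns lines or projections. ``Countably rectifiable'' means covered, up to a null set, by countably many Lipschitz images of planar sets. The letter $C$ denotes absolute constants. We have $d(p,q)\ge|p-q|$, and $d$ induces the usual topology of $S$ because $S$ is locally path connected.

We use the Schoenflies theorem (see \cite{Mo}) and its standard consequences:
\begin{itemize}
\item Each Jordan curve in $S$ bounds a unique closed disc in $S$, and every null-homotopy of the curve in $S$ covers this disc.
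\item Jordan curves that shrink to a point of $S$ bound discs that shrink to the same point.
\item Two equally oriented embeddings of a closed disc into the interior of another closed disc differ by a homeomorphism of the latter that fixes its boundary pointwise.
\end{itemize}

\begin{definition}[Degree]\label{degree}
Let $\pi$ be an orthogonal projection onto a plane, and let $p$ be an isolated point of $S\cap\pi^{-1}(\pi p)$. Then $\deg(\pi,p)$ is the absolute value of the winding number of $\pi(\partial D)$ about $\pi p$, where $D\subset S$ is any sufficiently small Jordan domain containing $p$. The degree of a tangent plane $T$ at $p$ is $\deg(\pi_T,p)$, where $\pi_T$ is the projection onto $T$.
\end{definition}

If $T$ is a tangent plane at $p$ and $\pi$ is injective on $T$, then for some $M$
\begin{equation}\label{cone}
|q-p|\le M|\pi q-\pi p|\qquad\text{for all $q\in S$ near $p$.}
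\end{equation}
So $\deg(\pi,p)$ is defined. It equals the degree of $T$, since $\pi(q-p)=\pi\pi_T(q-p)+o(|q-p|)$.

For a Jordan domain $D\subset S$, let $Z(D,\pi)$ be the set of $p\in D$ with $\overline D\cap\pi^{-1}(\pi p)=\{p\}$ and $\deg(\pi,p)\ne0$.

\begin{lemma}\label{connect}
Let $p,q\in Z(D,\pi)$, and let $V$ be a connected open planar set that contains $\pi p$ and $\pi q$ and misses $\pi(\partial D)$. Then $p$ and $q$ lie in the same component of $D\cap\pi^{-1}(V)$.
\end{lemma}

\begin{proof}
Let $U$ be the component containing $p$. The map $\pi:U\to V$ is proper, and its degree, computed at $\pi p$, is non-zero. So it is onto. The only point of $D$ above $\pi q$ is $q$, hence $q\in U$.
\end{proof}

We also need two results from Federer \cite{Fe}.

\begin{lemma}[{\cite[3.2.2, 3.2.3, 2.10.25]{Fe}}]\label{fed}
\leavevmode
\begin{enumerate}
\item Let $g:\R^2\to\R^k$ be Lipschitz. The set where $g$ has a derivative of rank two is a countable union of Borel sets on which $g$ is bi-Lipschitz. The image of its complement is $\HH^2$-null.
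\item If $X\subset\R^n$ and $u:X\to\R$ is $\lambda$-Lipschitz, then $\int^*\HH^1(u^{-1}(t))\,dt\le C\lambda\HH^2(X)$.
\end{enumerate}
\end{lemma}

\section{Inner rectifiability and partial derivatives}

Necessity in Theorem \ref{main} comes from the classical device of joining two points by a horizontal and a vertical segment.

\begin{lemma}\label{nec}
Let $\Omega\subset\R^2$ be open and $\varphi:\Omega\to S$ continuous. The set where both partial derivatives exist is covered by countably many Borel sets on which $\varphi$ is Lipschitz into $(S,d)$.
\end{lemma}

\begin{proof}
The set is covered by the Borel sets $R_m$ of points $x$ with $\dist(x,\Omega^c)>1/m$ and
$$|\varphi(x+te_i)-\varphi(x)|\le m|t|\qquad(|t|\le1/m,\ i=1,2).$$
Let $x,y\in R_m$ and $|x-y|\le1/m$. Go horizontally from $x$ to $(y_1,x_2)$, and then vertically to $y$. The image of this path has diameter at most $4m|x-y|$. So it suffices to divide $R_m$ into small pieces.
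\end{proof}

For the converse we build local charts. The main step is the following lemma.

\begin{lemma}\label{charts}
Let $X\subset S$ be inner rectifiable. There are countably many open discs $U_j\subset\R^2$, continuous injections $\psi_j:U_j\to S$, compact sets $K_j\subset U_j$ and Lipschitz maps $G_j:\R^2\to\R^n$ with the following properties. The sets $\psi_j(K_j)$ cover almost all of $X$. At each $x\in K_j$ the map $G_j$ has a derivative of rank two, $\psi_j(x)=G_j(x)$, and
\begin{equation}\label{approx}
|\psi_j(t)-G_j(t)|=o(|t-x|)
\end{equation}
as $t\to x$ along the horizontal and vertical lines through $x$, and along some sequence of circles centered at $x$ with radii tending to zero.

If $S$ is linearly contractible at almost every point of $X$, then \eqref{approx} can be obtained with no restriction on $t$.
\end{lemma}

We first deduce Theorems \ref{main}, \ref{total} and \ref{deg} from it.

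\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{nec}. Assume (3). List the charts of Lemma \ref{charts} for $X=S$ so that each occurs infinitely often.

Fix a parametrization $\varphi_0$. We construct homeomorphisms $H_m$ of $\overline\D$ fixing $\partial\D$, and increasing compact sets $C_m\subset\D$, starting with $H_0=\mathrm{id}$ and $C_0=\emptyset$. Write $\varphi_m=\varphi_0\circ H_m$ on $\D$.

Given $H_{m-1}$ and $C_{m-1}$, put $\theta=\varphi_{m-1}^{-1}\circ\psi_m$. Since $\psi_m$ is Lipschitz on $K_m$, there is a compact set $A\subset K_m\setminus\theta^{-1}(C_{m-1})$ such that $\psi_m(A)\cup\varphi_{m-1}(C_{m-1})$ covers $\psi_m(K_m)$ up to measure $1/m$. Choose finitely many small disjoint closed squares $W_i\subset U_m$ meeting $A$, and a compact set $A'\subset A\cap\bigcup\inte W_i$ with $\HH^2(\psi_m(A\setminus A'))<1/m$. Let $W_i^+\subset U_m$ be slightly larger concentric squares, still disjoint, and put $J_i=\theta(W_i^+)$.

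Take similarities $\sigma_i$ that map $W_i$ into $\inte J_i$, preserve horizontal and vertical lines, and have the orientation of $\theta$. There is a homeomorphism $h$ of $\overline\D$, equal to the identity outside $\bigcup J_i$, with $h(J_i)=J_i$ and $h\circ\sigma_i=\theta$ on $W_i$. Set
$$H_m=H_{m-1}\circ h,\qquad C_m=C_{m-1}\cup\bigcup_i\sigma_i(A'\cap W_i).$$
Then $\varphi_m\circ\sigma_i=\psi_m$ on $W_i$. So the new points of $C_m$ are regular for $\varphi_m$, and
\begin{equation}\label{cover}
\HH^2\big(\psi_m(K_m)\setminus\varphi_m(C_m)\big)\le2/m.
\end{equation}

The squares can be arbitrarily small. The discs $J_i$ are then small and close to the compact set $\theta(A)\subset\D\setminus C_{m-1}$. Thus we can require, everywhere on $\D$,
$$|H_m-H_{m-1}|+|H_m^{-1}-H_{m-1}^{-1}|\le2^{-m},\qquad
|\varphi_m-\varphi_{m-1}|\le2^{-m}\dist(\cdot,C_{m-1})^2 .$$
By the first inequality $H_m$ and $H_m^{-1}$ converge uniformly to mutually inverse homeomorphisms, so $\varphi=\lim\varphi_m$ is a parametrization. By the second, $|\varphi(t)-\varphi_m(t)|\le|t-x|^2$ for $x\in C_m$. Hence all points of $\bigcup C_m$ are regular for $\varphi$. By \eqref{cover} their images cover almost all of $S$.
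\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Suppose that $S$ is countably rectifiable and linearly contractible almost everywhere. If $S$ is linearly contractible at $p$ with constant $m$, then $d(p,q)\le2m|p-q|$ whenever $|p-q|<1/m$. So $S$ is inner rectifiable. Repeat the preceding proof using the last assertion of Lemma \ref{charts}. The resulting $\varphi$ is differentiable at every point of $\bigcup C_m$.

Conversely, let $\varphi$ be a parametrization as in the theorem. By Lemma \ref{nec}, $S$ is countably rectifiable. Apply Lemma \ref{fed}(1) to Lipschitz extensions of $\varphi$ from the sets of Lemma \ref{nec}. At density points of these sets the two derivatives agree when both exist. Thus for almost every $p=\varphi(x)$ the derivative at $x$ has rank two, and for some $\lambda$ and all $t$ near $x$,
$$|t-x|/\lambda\le|\varphi(t)-p|\le\lambda|t-x|.$$
Since $\varphi^{-1}$ is continuous, $S\cap B(p,r)\subset\varphi(B(x,\lambda r))\subset B(p,\lambda^2r)$ for small $r$. The middle set is contractible.
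\end{proof}

\begin{corollary}\label{one}
If $X\subset S$ is inner rectifiable, then at almost every $p\in X$ every tangent plane of $S$ has degree one.
\end{corollary}

\begin{proof}
Let $p=\psi_j(x)$ with $x\in K_j$, and let $T$ be a tangent plane at $p$. By \eqref{approx}, $T$ is the range of $DG_j(x)$. On the circles of Lemma \ref{charts},
$$\pi_T(\psi_j(t)-p)=DG_j(x)(t-x)+o(|t-x|),$$
so the winding number is $\pm1$. The images of these circles bound arbitrarily small Jordan domains containing $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
(1) Necessity follows from Theorem \ref{main} and Corollary \ref{one}. For sufficiency, note that on each plane some coordinate projection is injective. Using a countable base of Jordan domains, we cover almost all of $S$ by countably many sets $Z\subset Z(D,\pi)$ such that
\begin{equation}\label{smallZ}
3\diam\pi(Z)<\dist(\pi(Z),\pi(\partial D))
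\end{equation}
and \eqref{cone} holds with one $M$ for all $p\in Z$ and $q\in D$. For distinct $p,q\in Z$ put $r=|\pi p-\pi q|$, and apply Lemma \ref{connect} with $V=B(\pi p,2r)$. The resulting component is path connected and lies in $B(p,2Mr)$, so $d(p,q)\le4Mr$. Hence $S$ is inner rectifiable, and Theorem \ref{main} applies.

(2) By the area formula \cite[3.2.22]{Fe}, almost every fiber of $\pi|_S$ is finite, and the preimage in $S$ of a null set is null. So $\deg(\pi,p)$ is defined almost everywhere. Suppose that $S$ is inner rectifiable. By Lemma \ref{fed}(1) applied to $\pi\circ G_j$, almost every $p$ has the form $\psi_j(x)$ with $x\in K_j$ and $\pi\circ DG_j(x)$ invertible. The proof of Corollary \ref{one} then gives $\deg(\pi,p)=1$.

Conversely, suppose that the degree is almost everywhere non-zero. Let $\mu$ be the image of $\HH^2|_S$ under $\pi$. Its maximal function is finite almost everywhere. So almost all of $S$ is covered by countably many sets $Z\subset Z(D,\pi)$ that satisfy \eqref{smallZ} and, for some $M$, the bound $\mu(B(\pi p,r))\le Mr^2$ for all $p\in Z$ and $r>0$.

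Let $p,q\in Z$ be distinct, and choose coordinates with $\pi p=(0,0)$ and $\pi q=(r,0)$. For $0\le u\le r$ let $A_u$ be the broken line from $\pi p$ through $(r/2,u)$ to $\pi q$. Away from the endpoints, the point $(t_1,t_2)\in A_u$ determines
$$u=\frac{rt_2}{2\rho},\qquad\text{where }\rho=\min(t_1,r-t_1).$$
On the part of $\bigcup A_u$ where $2^{-k-1}r\le\rho\le2^{-k}r$, this function is $C2^k$-Lipschitz, and that part has $\mu$-measure at most $CM4^{-k}r^2$. Summing Lemma \ref{fed}(2) over $k\ge1$, we find $u$ with
$$\HH^1\big(\overline D\cap\pi^{-1}(A_u)\big)\le CMr .$$
Apply Lemma \ref{connect} to shrinking neighborhoods of $A_u$. The closures of the components decrease to a continuum in $\overline D\cap\pi^{-1}(A_u)$, and the diameter of a continuum is at most its $\HH^1$ measure. Hence $d(p,q)\le CMr$, and $S$ is inner rectifiable.
\end{proof}

We now prove Lemma \ref{charts}. We lift the edges of a fine planar triangulation to $S$, and show that the lifted triangles bound disjoint discs. We have no useful bound for the size of these discs, so we compress the uncontrolled part of each into a tiny piece of the parameter plane.

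\begin{proof}[Proof of Lemma \ref{charts}]
\emph{Step 1: Reductions.} Let $g$ be a Lipschitz map from a planar set into $(S,d)$. By subdividing, we may assume that its domain is bounded and its image lies in a compact subset of $S$. It then extends to the closure of its domain. Apply Lemma \ref{fed}(1) to a Lipschitz extension $\R^2\to\R^n$ of $g$ and to its compositions with the coordinate projections onto planes. By inner regularity, it suffices to treat a compact set $F\subset S$ on which some coordinate projection $\pi$ is injective, with inverse $\gamma:E=\pi(F)\to F$ satisfying
\begin{equation}\label{lip}
d(\gamma(a),\gamma(b))\le L|a-b|\qquad(a,b\in E)
\end{equation}
for some $L\ge1$. Let $G:\R^2\to\R^n$ be an $L$-Lipschitz extension of $\gamma$. At almost every point of $E$ we have $\pi\circ DG=\mathrm{id}$, so $DG$ has rank two.

For the last assertion of the lemma we may also assume that $S$ is linearly contractible at all points of $F$ with one constant $m$. Indeed, a limit in $S$ of points with constant $m-1$ has constant $m$, so we can intersect $F$ with countably many closed sets of such points.

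Let $c\le1/2$ be the absolute constant in \eqref{sep} below, and put $\kappa=c/10$ and $\eta=\kappa/(6L)$. At a density point $a$ of $E$ we have $\dist(t,E)=o(|t-a|)$. By Egorov's theorem, almost all of $E$ is covered by countably many compact sets $E'\subset E$, each with an $r_0>0$ such that
\begin{equation}\label{dense}
\dist(t,E)\le\eta|t-a|\qquad(a\in E',\ |t-a|\le r_0).
\end{equation}
Likewise, almost all of $E'$ is covered by countably many compact sets $K\subset E'$ on which $DG$ exists and has rank two, and for which
$$\dist(t,E')\le\omega(\delta(t))\,\delta(t),\qquad\delta(t)=\dist(t,K).$$
Here $\omega$ is non-decreasing, $0<\omega(r)\le1$ for $r>0$, and $\omega(0+)=0$. Fix $E'$ and $K$, and define
$$s(t)=\int_0^{\delta(t)}\sqrt{\omega(2u)}\,du .$$
Then $s$ is $1$-Lipschitz and $\frac12\delta\sqrt{\omega(\delta)}\le s\le\delta\sqrt{\omega(2\delta)}\le\delta$. Consequently
\begin{equation}\label{scale}
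s(t)=o(\delta(t))\quad\text{and}\quad\dist(t,E')=o(s(t))\qquad\text{as }\delta(t)\to0.
\end{equation}

\emph{Step 2: The triangulation.} The maximal closed dyadic squares $Q$ whose side length satisfies $10\ell(Q)\le\min_Qs$ form a locally finite tiling of $\R^2\setminus K$. On such a square $10\ell(Q)\le s\le23\ell(Q)$, so the sides of touching squares have ratio at most $2$. Join the center of each $Q$ to all corners of squares that lie on $\partial Q$. This triangulates $\R^2\setminus K$ by right isosceles triangles.

For a simplex $\tau$ (a vertex, an edge or a triangle) put $s(\tau)=\max_\tau s$. Then $\diam\tau\le s(\tau)/10$ and $\dist(\tau,K)\ge\min_\tau s\ge 0.9\,s(\tau)$. Each edge $e$ has length at least $s(e)/46$. Moreover, for an absolute constant $c>0$,
\begin{equation}\label{sep}
\dist(\tau,\tau')\ge c\max(s(\tau),s(\tau'))\qquad\text{if }\tau\cap\tau'=\emptyset .
\end{equation}
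Indeed, if the distance is less than half the maximum, then $s(\tau)$ and $s(\tau')$ are comparable, and there are only finitely many such pairs up to similarity.

\emph{Step 3: Lifting the edges.} By \eqref{scale} there is a positive $\delta_0\le r_0$ such that for each vertex $v$ with $\delta(v)<\delta_0$ we can choose $v'\in E'$ with $|v'-v|\le\kappa s(v)/100$. Let $e=[v,w]$ be an edge joining two such vertices, and put $a=v'$, $b=w'$. Then $0<|a-b|\le s(e)/5\le r_0$. Define the lens
$$\Lambda_e=\bigcup_{t\in(a,b)}\overline B(t,\kappa\rho(t)),\qquad\rho(t)=\min(|t-a|,|t-b|).$$
It contains neither $a$ nor $b$, and it lies within $\kappa s(e)$ of $e$. Since $\kappa\le1/20$, it also lies in the cone with apex $v'$, axis direction $w-v$ and half-angle $6^\circ$, and similarly at $w'$. Edges with a common vertex make an angle of at least $45^\circ$, and disjoint simplices satisfy \eqref{sep}. It follows that the lenses $\Lambda_e$, the singletons $\{v'\}$ and the set $K$ are pairwise disjoint.

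Choose points $t_j\in(a,b)$, $j\in\mathbb Z$, that tend to $a$ as $j\to-\infty$ and to $b$ as $j\to\infty$, with $|t_{j+1}-t_j|\le\eta\rho(t_j)$. By \eqref{dense} there are $y_j\in E$ with $|y_j-t_j|\le\eta\rho(t_j)$. Then $|y_{j+1}-y_j|\le4\eta\rho(t_j)$. By \eqref{lip}, some path in $S$ of diameter at most $5L\eta\rho(t_j)$ joins $\gamma(y_j)$ to $\gamma(y_{j+1})$. Its projection lies in $\overline B(t_j,\kappa\rho(t_j))$.

These paths, together with $\gamma(a)$ and $\gamma(b)$, form a path in $S$. It contains an arc $\alpha_e$ from $\gamma(a)$ to $\gamma(b)$ whose other points project into $\Lambda_e$. All of $\alpha_e$ lies within $2L|a-b|$ of $\gamma(a)$.

Put $\psi=\gamma$ on $K$ and $\psi(v)=\gamma(v')$, and let $\psi$ map $e$ homeomorphically onto $\alpha_e$. By the disjointness just proved, $\psi$ is injective. Also
\begin{equation}\label{edge}
|\psi(t)-G(t)|\le Ls(e)\qquad(t\in e),
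\end{equation}
so $\psi$ is continuous.

\emph{Step 4: Filling the triangles.} Fix $x_0\in K$ and let $N=B(x_0,\delta_0/2)$. The map $\psi$ is defined on the union $Y$ of $K$ and the boundaries of all triangles that meet $N$. For such a triangle $\tau$, let $D_\tau\subset S$ be the closed disc bounded by $\psi(\partial\tau)$.

Fix $y_0\in Y\cap N$ with $y_0\ne x_0$. As triangles approach $x_0$, their discs shrink to $\psi(x_0)$. So there is an open disc $U\subset N$ about $x_0$ such that every triangle $\tau$ meeting $U$ satisfies $\tau\subset N$ and $\psi(y_0)\notin D_\tau$.

Let $\tau$ meet $U$. We claim that $\inte D_\tau$ misses $\psi(K\cap N)$, and misses $\psi(\partial\tau')$ for every triangle $\tau'$ meeting $N$. If $\tau'\ne\tau$, then $\partial\tau'\setminus\tau$ is connected and its image misses $\partial D_\tau$. So this image lies wholly inside or wholly outside $D_\tau$. Label the points of $\tau'\setminus\tau$ ``inside'' or ``outside'' accordingly, and label $t\in K$ by the position of $\psi(t)$. The labels agree on common edges and vertices.

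This labelling of $N\setminus\tau$ is locally constant. Off $K$ this follows from local finiteness. At $t\in K$ it follows from the continuity of $\psi$, because triangles near $t$ are small. Now $N\setminus\tau$ is connected and contains $y_0$, which is labelled ``outside''. This proves the claim.

It follows that distinct triangles $\tau,\tau'$ meeting $U$ have discs with disjoint interiors. Indeed, each interior is connected and misses the boundary of the other disc, so if they met they would coincide.

Extend $\psi$ over each such $\tau$ by any homeomorphism onto $D_\tau$. The resulting map $\psi:U\to S$ is injective and continuous off $K$. It is also continuous at the points of $K$, since curves that shrink to a point bound discs that shrink to it.

\emph{Step 5: The derivatives.} For each triangle $\tau$ meeting $U$, choose a closed disc $B_\tau\subset\inte\tau$ whose radius is at most the area of $\tau$. A radial homeomorphism of $\tau$ fixing $\partial\tau$ can push $\tau\setminus B_\tau$ as close to $\partial\tau$ as we wish. So we can choose the extension in Step 4 to map $\tau\setminus B_\tau$ into the $s(\tau)$-neighborhood of $\psi(\partial\tau)$. By \eqref{edge}, $|\psi-G|\le3Ls(\tau)$ on $\tau\setminus B_\tau$. Hence, by \eqref{scale},
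\begin{equation}\label{final}
|\psi(t)-G(t)|=o(\delta(t))\qquad\text{for }t\in U\setminus\textstyle\bigcup B_\tau .
\end{equation}

The radii of the discs $B_\tau$ have finite sum. By the Borel--Cantelli lemma, almost every horizontal or vertical line meets only finitely many of them. Each has positive distance from $K$. So for almost every $x\in K\cap U$, \eqref{final} gives \eqref{approx} along both lines through $x$.

Further, for $x\in K$ the triangles meeting $B(x,r)$ lie in $B(x,2r)$. The radii of their discs therefore have sum at most $Cr^2$, and there are arbitrarily small circles about $x$ that miss every $B_\tau$. This gives \eqref{approx} along circles. Cover $K$ by finitely many discs $U$, and exhaust almost all the good points by compact sets. This proves the first assertion.

Finally, suppose that $S$ is linearly contractible on $F$ with constant $m$. If $v$ is a vertex of $\tau$, then $\gamma(v')\in F$ and $\psi(\partial\tau)\subset B(\gamma(v'),2Ls(\tau))$. For small $s(\tau)$ this curve is null-homotopic in $S\cap B(\gamma(v'),2mLs(\tau))$, so $D_\tau$ lies in that ball. Thus \eqref{final} holds on all of $U$.
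\end{proof}

\section{Tangent planes without derivatives}

In this section we identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$, write points of $\R^3$ as $(y,z)$, and put $\pi(y,z)=y$.

\begin{proposition}\label{ex}
In each of the following cases there are a surface $S\subset\R^3$ with a tangent plane at every point and a compact set $F\subset S\cap\R^2$ of positive area, such that $\R^2$ is a tangent plane at each point of $F$ and $S\setminus F$ is smooth.
\begin{enumerate}
\item The degree is zero on $F$, and property (1) of Theorem \ref{no} holds.
\item The degree is zero on $F$, and property (2) of Theorem \ref{no} holds.
\item The degree is one on $F$, and $S$ is not linearly contractible at any point of $F$.
\end{enumerate}
\end{proposition}

Parts (1) and (2) give Theorem \ref{no}: the set $\varphi(R)$ is inner rectifiable by Lemma \ref{nec}, so it meets $F$ in a null set by Corollary \ref{one}. Part (3) gives Theorem \ref{gap}, by Theorems \ref{deg} and \ref{total}. In each case $\overline S$ will be a closed disc that is smooth near its boundary, so the examples also serve for a closed parameter domain.

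\subsection{Continuous tangent planes}
Osgood's construction \cite{Os}, closed up by a smooth arc, gives a Jordan curve $\Gamma\subset\R^2$ that consists of a Cantor set of positive area and countably many smooth open arcs. Let $V$ be the domain it bounds. Take a smooth function $u$ on $\R^2$ that is positive on $V$ and zero elsewhere, and put
$$\Sigma=\{(y,\pm u(y)):y\in\overline V\},\qquad F=\Gamma .$$
This is a topological sphere of finite area. Both $u$ and $\nabla u$ vanish on $\Gamma$, so the tangent planes of the two graphs give a continuous field of tangent planes of $\Sigma$, horizontal on $\Gamma$. The set $\pi(\Sigma)=\overline V$ is not a neighborhood of any point of $\Gamma$, so the degree there is zero. Removing a small smooth closed disc from $\Sigma\setminus F$ proves (1).

\subsection{Attaching flat pieces}
In the other two examples we attach thin pieces to a surface at all small scales. Cs\"ornyei and Wilson \cite{CW} use upright columns in this way to destroy tangent planes. Our pieces lie almost flat, and the tangent planes survive.

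From now on $F$ is the Cantor set in $\Gamma$, and
$$O=\{(y,z):|z|<\dist(y,F)^2\}.$$
If a surface lies in $O\cup F$ and contains $p\in F$, then $\R^2$ is a tangent plane at $p$, and $p$ is the only point of the surface in its fiber. We will use the fact that a totally disconnected compact set does not separate any open disc.

Let $\Sigma\subset O\cup F$ be a topological sphere or plane that contains $F$ and is smooth outside $F$. Let $L_i\subset O$ be pairwise disjoint continua that meet $\Sigma$, with $\diam L_i\to0$ and $\dist(L_i,F)\to0$. They accumulate only on $F$. So they have pairwise disjoint connected open neighborhoods $U_i\subset O$, as thin as we wish, with $\diam U_i\to0$.

\begin{lemma}\label{push}
Given flat closed round discs $E_i\subset U_i$, there is a homeomorphism $h$ of $\R^3$ that preserves each $U_i$, is the identity elsewhere, is a diffeomorphism of $\R^3\setminus F$, and satisfies $E_i\subset h(\Sigma)$ for all $i$.
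\end{lemma}

\begin{proof}
Any two smoothly embedded closed $2$-discs in a connected $3$-manifold without boundary are related by a compactly supported diffeomorphism \cite[Chapter 8, Theorem 3.1]{Hi}. On $U_i$, let $h$ be such a diffeomorphism taking a small disc of $\Sigma\cap U_i$ onto $E_i$. The supports are locally finite outside $F$, and $h$ and $h^{-1}$ are continuous on $F$ because $\diam U_i\to0$.
\end{proof}

Note that $h(\Sigma)$ again lies in $O\cup F$, contains $F$, and is smooth outside $F$.

\subsection{Covering the tangent plane}
Choose a smooth function $u$ on $\R^2\setminus F$ that is positive on $V$ and negative outside $\overline V$, with $\nabla u\ne0$ on $\Gamma\setminus F$ and $|u|<\dist(\cdot,F)^4$. To obtain it, patch local defining functions of $V$ by a partition of unity, and multiply by a small positive smooth function. Put $u=0$ on $F$. Then $\Sigma=\{z^2=u(y)\}$ is a topological sphere in $O\cup F$ that is smooth outside $F$.

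Let $B$ be a closed disc with $F$ in its interior. Cover $B\setminus F$ by closed discs $B_i\subset\R^2\setminus F$ with $\diam B_i\to0$ and $\dist(B_i,F)\to0$. Every open disc centered on $F$ meets both sides of $\Gamma$ and is not separated by $F$. So $B_i$ lies in a continuum $P_i\subset\R^2\setminus F$ that meets both sides of $\Gamma$, with $\diam P_i\to0$.

Choose distinct heights $z_i>0$ so small that $L_i=P_i\times\{z_i\}\subset O$ and $z_i^2<\max_{P_i}u$. Since $u$ is negative somewhere on $P_i$, the continuum $L_i$ meets $\Sigma$. Apply Lemma \ref{push} with $E_i=B_i\times\{z_i\}$. Then $\pi(h(\Sigma))\supset B$. As $h(\Sigma)\subset O\cup F$, for $p\in F$ and small $r$ the projection of $h(\Sigma)\cap B(p,2r)$ contains the planar disc of radius $r$ about $p$. This is the covering property at $p$. At smooth points it is automatic.

A small Jordan curve around $p\in F$ also bounds the complementary disc of the sphere $h(\Sigma)$, whose projection misses $p$. So the degree at $p$ is zero. Removing a small smooth closed disc from $h(\Sigma)\setminus F$ proves (2).

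\subsection{No total derivatives}
Now take $\Sigma=\R^2$. Choose pairwise disjoint finite sets $A_m\subset\R^2\setminus F$ at Hausdorff distance less than $4^{-m}$ from $F$, and put $A=\bigcup A_m$. The set $F\cup A$ is compact and totally disconnected, and the points of $A$ are isolated in it.

For $a\in A_m$ choose an arc $P_a\subset B(a,2^{1-m})\cap\R^2$ that meets $F\cup A$ only at $a$ and joins $a$ to a point $b_a$ with $|b_a-a|=2^{-m}$. For distinct and sufficiently small heights $z_a>0$, the continua
$$L_a=(\{a\}\times[0,z_a])\cup(P_a\times\{z_a\})$$
lie in $O$ and are pairwise disjoint. Take pairwise disjoint closed discs $\Delta_a\subset\R^2\setminus F$ centered at $a$, of radius at most $4^{-m}$. Choose the neighborhoods $U_a$ so thin that $U_a\cap\R^2\subset\inte\Delta_a$. Apply Lemma \ref{push} with small discs $E_a$ centered at $(b_a,z_a)$, and let $S$ be the image under $h$ of a large open disc of $\R^2$.

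The boundary of this large disc is fixed by $h$, so the degree at every $p\in F$ is one. Given $p\in F$ and $m$, pick $a\in A_m$ with $|a-p|<4^{-m}$. The circle $\partial\Delta_a$ is fixed by $h$ and lies in $S\cap B(p,2\cdot4^{-m})$. The disc $h(\Delta_a)$ that it bounds contains $(b_a,z_a)$, whose distance from $p$ is at least $2^{-m}-4^{-m}$. Every null-homotopy of the circle in $S$ passes through this point. Letting $m\to\infty$, we see that $S$ is not linearly contractible at $p$. This proves (3). \qed

\end{document}
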